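\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\PVI{{\rm P_{VI}}}
\def\E{{\cal E}}
\def\tr{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Reduction of a two-dimensional sine-Gordon system\\
to the sixth Painlev\'e equation with four arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the coupled sine-Gordon equations of Konopelchenko and Rogers to the
sixth Painlev\'e equation with all four parameters arbitrary. In sphero-conal
coordinates, one field is the sum of the logarithms of two tau functions,
attached to two independent solutions of this equation, and the other field
follows from a linear system of rank two. The same construction yields the five
other Painlev\'e equations. We also show that the reduction of Conte and
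Grundland reaches only three of the four parameters, and we give reductions to
Garnier systems in any number of variables.
\end{abstract}

\noindent\textit{Keywords}: two-dimensional sine-Gordon system, reductions,
sixth Painlev\'e equation, Garnier system.

\tableofcontents

\section{Introduction: a coupled sine-Gordon system and $\PVI$}

The sine-Gordon equation has an integrable extension to three independent
variables, due to Konopelchenko and Rogers \cite{KR}, whose geometry goes back
to Darboux \cite{Schief}. With an inessential constant $\nu\ne0$, it reads
\begin{equation}
u_{xyt}+u_xv_{yt}+u_yv_{xt}=0,\qquad (v_{xy}-\nu^2u_xu_y)_t=0 .
\label{KR}
\end{equation}
Up to constant factors, the two fields of the original formulation are
$v\pm i\nu u$.

Clarkson, Mansfield and Milne \cite{CMM} wrote $u$ and $v$ as sums of a function
of $(x+y,t)$ and a function of $(x-y,t)$, and obtained in this way the second,
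third and fifth Painlev\'e equations. Conte and Grundland \cite{CG} asked whether
(\ref{KR}) reduces to the sixth equation $\PVI$ with its four parameters. They
studied the reductions in which both fields depend on one variable $\xi(x,y,t)$,
up to given additive terms, in the noncharacteristic case
$\xi_x\xi_y\xi_t\ne0$. They found a reduction to Chazy's equation ${\rm C_{VI}}$,
an algebraic transform of $\PVI$, and stated that it leaves the four parameters
free. We shall see that one parameter is in fact forced to vanish, so that their
question remained open.

Our aim is to answer it. We prescribe only one of the two fields, and we use two
reduced variables $\xi,\eta$, defined by
\[
\xi\eta=t\,\frac{(1-xy)^2}{(x-y)^2},\qquad
(\xi-1)(\eta-1)=(t-1)\,\frac{(1+xy)^2}{(x-y)^2}.
\]
Let $\tau,\tau^*$ be the tau functions of any two solutions of the same $\PVI$,
in the normalization of Section \ref{secRed}. We prove that, \emph{for all
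values of the four parameters}, (\ref{KR}) has solutions with
\[
v-i\nu u=2\log\bigl(\tau(\xi)\,\tau^*(\eta)\bigr),
\]
the function $e^{i\nu u}$ being given by an explicit linear system of rank two.

In Section \ref{secMoutard}, we put (\ref{KR}) in a form adapted to this purpose.
Section \ref{secRed} defines the reduced equations and proves their
compatibility. Section \ref{secMain} contains the main theorem, for the six
Painlev\'e equations at once. In Section \ref{secOne}, we determine the exact
range of the reduction of \cite{CG}. Section \ref{secGarnier} gives reductions of
arbitrarily high order. All functions are complex analytic, and all statements
are local, near a generic point.

\section{Moutard form of the system}
\label{secMoutard}

The link between (\ref{KR}) and the Moutard equation is known \cite{Nimmo}. We use
it in the following form. Put
\begin{equation}
w=i\nu u,\qquad \Psi=e^{w},\qquad v=w+2\sigma,\qquad \chi=\sigma_t .
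\label{fields}
\end{equation}

\begin{lemma}
\label{lemM}
The system (\ref{KR}) is equivalent to
\begin{equation}
{\rm(a)}\ \ \Bigl(\frac{\Psi_{xy}}{\Psi}+2\sigma_{xy}\Bigr)_t=0,\qquad
{\rm(b)}\ \ (\Psi^{-2}\chi_x)_y+(\Psi^{-2}\chi_y)_x=0 .
\label{ab}
\end{equation}
\end{lemma}

\begin{proof}
Since $v_{xy}-\nu^2u_xu_y=\Psi_{xy}/\Psi+2\sigma_{xy}$, the second equation
(\ref{KR}) is (a). The first one, multiplied by $i\nu$, is
$(\Psi_{xy}/\Psi)_t+2w_x\chi_y+2w_y\chi_x=0$. Given (a), this means
$\chi_{xy}=w_x\chi_y+w_y\chi_x$, which is (b).
\end{proof}

\section{Reduced equations}
\label{secRed}

The proof has three steps: definition of the reduced equations, compatibility of
their linear part, and choice of the reduced variables.

\subsection{Step 1. The nonlinear equation and the linear system}

Let $g(z)$ be one of the polynomials $z(z-1)$, $z$, $1$. Let $\E$ be the plane of
affine functions $pz+q$, and let
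\[
F(pz+q)=-4p^3g(-q/p)+F_2+F_1+F_0
\]
be a cubic polynomial on $\E$, where $F_j$ is an \emph{arbitrary} homogeneous
polynomial of degree $j$. To a function $h(\xi)$ we attach
\[
e=z-\xi,\qquad \ell=h+h'e\in\E,\qquad Z=g(\xi)h'',\qquad
\partial=g(\xi)\partial_\xi .
\]
The reduced equation is
\begin{equation}
Z^2=F(\ell),\qquad h''\not\equiv0 .
\label{SD}
\end{equation}
This is the master equation SD-I of Cosgrove and Scoufis \cite{CS}. It contains
the equations for the tau functions of all six Painlev\'e equations, with all
their parameters (Appendix \ref{app}). The case $g=z(z-1)$ is $\PVI$. We define
$\tau$ by $\partial\log\tau=h$. The definitions and (\ref{SD}) give
\begin{equation}
\partial\ell=Ze,\qquad \partial Z=\tfrac12\,dF_\ell(e).
\label{flow}
\end{equation}

Let $h^*(\eta)$ be a second solution of (\ref{SD}), with the same $g$ and $F$. A
star denotes the exchange of $(\xi,h)$ and $(\eta,h^*)$. Thus $g=g(\xi)$,
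$g^*=g(\eta)$, $e^*=z-\eta$ and $\partial^*=g^*\partial_\eta$. Put
\[
D=\ell-\ell^*\in\E,\qquad N(\xi)=F_2(e),\qquad
W=\frac{g'h}{g}-2h'-\frac{h-h^*}{\xi-\eta}+\frac{N(\xi)}{4g}.
\]
The polynomial $N$ has degree at most two. The values $D(\xi)$ and $D(\eta)$ of
$D$ at $z=\xi$ and $z=\eta$ do not vanish identically. The linear system for
$\Phi(\xi,\eta)$ is
\begin{align}
&D(\eta)\,\partial\Phi+D(\xi)\,\partial^*\Phi+\tfrac12(\xi-\eta)(Z+Z^*)\Phi=0,
\label{L0}\\
&\partial_\xi\partial\Phi-\frac{\partial\Phi+\partial^*\Phi}{\xi-\eta}=W\Phi,
\label{L1}\\
&\partial_\eta\partial^*\Phi+\frac{\partial\Phi+\partial^*\Phi}{\xi-\eta}=W^*\Phi .
\label{L2}
\end{align}

\subsection{Step 2. Compatibility of the linear system}

\begin{proposition}
\label{propL}
The solutions of (\ref{L0})--(\ref{L2}) form a space of dimension two. It has a
basis such that
\begin{equation}
\Phi_1\partial\Phi_2-\Phi_2\partial\Phi_1=D(\xi),\qquad
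\Phi_1\partial^*\Phi_2-\Phi_2\partial^*\Phi_1=-D(\eta).
\label{wronsk}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{L0}) and (\ref{L1}), a solution is determined by the values of $\Phi$ and
$\Phi_\xi$ at one point, so the dimension is at most two. We construct two
solutions as a flat plane inside a connection of rank four.

\smallskip\noindent\textit{1. Notation.}
For $a,b\in\E$, let $a'$ be the slope of $a$ and $[a,b]=ab'-a'b$, a number. Then
\begin{equation}
[a,e]=a(\xi),\qquad a[b,c]+b[c,a]+c[a,b]=0 .
\label{jac}
\end{equation}
Define $\nabla F(\ell)$ and $J_\ell a$ in $\E$ by $[\nabla F(\ell),b]=dF_\ell(b)$
and $[J_\ell a,b]=d^2F_\ell(a,b)$. The map $J_\ell$ is affine in $\ell$. The
constant trilinear form $T=d^3F$ satisfies $T(e,e,e)=-24g$. Differentiating in
$\xi$ gives $T(1,e,e)=8g'$, hence
\begin{equation}
T(a,e,e)=8g'a(\xi)-24ga' .
\label{T}
\end{equation}
Put
\[
\kappa=\frac{g'}{3}-\frac{g}{\xi-\eta},\qquad
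A=\tfrac18J_{(2\ell+\ell^*)/3}\,e+\kappa D,\qquad
G=\tfrac14\int_0^1\nabla F(\ell^*+sD)\,ds .
\]
Note that $D^*=-D$ and $G^*=G$.

\smallskip\noindent\textit{2. Five identities.}
We claim that
\begin{gather}
[G,D]=\tfrac14(Z^2-Z^{*2}),\qquad
\partial G=Z(A-\kappa D),\qquad
G(\xi)+[A,D]=\tfrac12\partial Z,\label{id1}\\
A(\eta)=A^*(\xi),\qquad
\partial^*A+\partial A^*=\kappa Ze^*+\kappa^*Z^*e .\label{id2}
\end{gather}
The first identity holds because $[G,D]=\frac14(F(\ell)-F(\ell^*))$. The second
follows from (\ref{flow}) and
$\int_0^1sJ_{\ell^*+sD}\,ds=\frac12J_{(2\ell+\ell^*)/3}$. For the third, an
integration by parts gives
\[
\tfrac14dF_\ell(e)-G(\xi)=\tfrac14\int_0^1s\,d^2F_{\ell^*+sD}(e,D)\,ds=[A,D].
\]

For (\ref{id2}), define $M\in\E$ by $[M,a]=T(e,e^*,a)/24$. By (\ref{T}),
$M(\xi)=(\xi-\eta)\kappa$ and $M(\eta)=(\eta-\xi)\kappa^*$. Therefore
$M=\kappa e^*+\kappa^*e$, and
\[
A(\eta)-A^*(\xi)=[M,D]+\kappa D(\eta)+\kappa^*D(\xi)=0 .
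\]
Moreover,
\[
\partial^*A=Z^*M-\kappa Z^*e^*+(\partial^*\kappa)D
=\kappa^*Z^*e-\frac{gg^*}{(\xi-\eta)^2}D .
\]
Adding the starred relation gives the last identity.

\smallskip\noindent\textit{3. A connection of rank four.}
For $(\Phi,\Lambda,\Theta)\in\mathbb C\oplus\E\oplus\mathbb C$, consider
\begin{equation}
\begin{aligned}
\partial\Phi&=\Lambda(\xi),&
\partial\Lambda&=\Theta e+\Phi A,&
\partial\Theta&=[A,\Lambda]+\kappa Z\Phi,\\
\partial^*\Phi&=-\Lambda(\eta),&
\partial^*\Lambda&=\Theta e^*-\Phi A^*,&
\partial^*\Theta&=[A^*,\Lambda]-\kappa^*Z^*\Phi .
\end{aligned}
\label{conn}
\end{equation}
The star exchanges the two lines if it acts by
$(\Phi,\Lambda,\Theta)\to(\Phi,-\Lambda,-\Theta)$. By (\ref{jac}), the first two
components of the curvature are
\begin{align*}
(\partial^*\partial-\partial\partial^*)\Phi&=(A(\eta)-A^*(\xi))\Phi,\\
(\partial^*\partial-\partial\partial^*)\Lambda&=(A^*(\xi)-A(\eta))\Lambda
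+(\partial^*A+\partial A^*-\kappa Ze^*-\kappa^*Z^*e)\Phi .
\end{align*}
Both vanish by (\ref{id2}).

\smallskip\noindent\textit{4. A parallel plane.}
Write $X\wedge Y=X_1Y_2-X_2Y_1$ for the components of a pair of vectors. The
coordinates of a bivector are
\[
\Delta=\Phi\wedge\Lambda\in\E,\qquad n=\Phi\wedge\Theta,\qquad
\pi=\Lambda\wedge\Lambda',\qquad \Gamma=\Lambda\wedge\Theta\in\E .
\]
It is decomposable if and only if $[\Gamma,\Delta]=n\pi$ (Pl\"ucker relation).
The first line of (\ref{conn}) induces
\[
\partial\Delta=(n+\pi)e,\qquad
\partial n=\partial\pi=\Gamma(\xi)+[A,\Delta],\qquad
\partial\Gamma=(n+\pi)A-\kappa Z\Delta .
\]
By (\ref{flow}) and (\ref{id1}), the bivector
\begin{equation}
(\Delta,n,\pi,\Gamma)=\bigl(D,\ \tfrac12(Z-Z^*),\ \tfrac12(Z+Z^*),\ G\bigr)
\label{biv}
\end{equation}
is decomposable and solves these equations. It is invariant under the star, so it
also solves the equations induced by the second line.

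The plane $\Pi$ of this bivector is therefore preserved by the connection, and
hence by the curvature. Since $D\ne0$, the projection of $\Pi$ on
$(\Phi,\Lambda)$ is injective. By part 3, the curvature vanishes on $\Pi$. Thus
(\ref{conn}) has two solutions whose exterior product is (\ref{biv}), and
(\ref{wronsk}) holds.

\smallskip\noindent\textit{5. Return to the scalar system.}
Every vector of $\Pi$ satisfies $[\Delta,\Lambda]+\pi\Phi=0$. Since
$(\xi-\eta)[D,\Lambda]=D(\eta)\Lambda(\xi)-D(\xi)\Lambda(\eta)$, this is
(\ref{L0}). Next, (\ref{conn}) gives
\[
\partial^2\Phi=g\Lambda'+A(\xi)\Phi,\qquad
\Lambda'=\frac{\partial\Phi+\partial^*\Phi}{\xi-\eta}.
\]
By (\ref{T}),
\begin{align*}
A(\xi)&=\tfrac18T(\ell,e,e)+\tfrac14N(\xi)-\tfrac1{24}T(D,e,e)+\kappa D(\xi)\\
&=g'h-3gh'+\tfrac14N(\xi)+gD'-\frac{gD(\xi)}{\xi-\eta}=gW .
\end{align*}
This proves (\ref{L1}), and (\ref{L2}) is its starred form.
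\end{proof}

\section{Step 3. Noncharacteristic reductions to the six Painlev\'e equations}
\label{secMain}

Put $f(z)=(z-t)g(z)$. We define $\xi$ and $\eta$ as the two zeros of
\begin{equation}
R(z)=\frac{(z-\xi)(z-\eta)}{f(z)}=\frac{C}{z-t}+\frac{L(z)}{g(z)},
\label{R}
\end{equation}
where $R$ is given by the table
\[
\begin{array}{c|c|c}
g&R(z)&\Omega\\ \hline
z(z-1)&\dfrac{1}{(x-y)^2}\Bigl(\dfrac{(1-xy)^2}{z}-\dfrac{(1+xy)^2}{z-1}
+\dfrac{(x+y)^2}{z-t}\Bigr)&\dfrac{-16}{(x-y)^2}\\[3mm]
z&1-\dfrac{(x+y)^2}{z}+\dfrac{(x-y)^2}{z-t}&16\\[3mm]
1&z-x-y+\dfrac{(x-y)^2}{4(z-t)}&4
\end{array}
\]
These are the classical sphero-conal, elliptic and parabolic coordinates, with
one focus moving with $t$. In each case $L$ has degree one in $z$, and $C$ and $L$
are independent of $t$.

\begin{theorem}
\label{main}
Let $h$ and $h^*$ be any two solutions of (\ref{SD}), with the same $g$ and the
same arbitrary $F$. Let $\Phi$ be any nonzero solution of
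(\ref{L0})--(\ref{L2}). Then
\begin{equation}
i\nu u=\log\frac{(f(\xi)f(\eta))^{1/4}\,\Phi(\xi,\eta)}{\xi-\eta},\qquad
v=i\nu u+2\log\bigl(\tau(\xi)\tau^*(\eta)\bigr)
\label{sol}
\end{equation}
is a solution of (\ref{KR}), and neither $\xi_x\xi_y\xi_t$ nor
$\eta_x\eta_y\eta_t$ vanishes identically. In particular, this holds for $\PVI$
with four arbitrary parameters.
\end{theorem}

\begin{proof}
Write $f=f(\xi)$ and $\mu=(ff^*)^{1/4}/(\xi-\eta)$. In the notation
(\ref{fields}), $\Psi=\mu\Phi$ and $\sigma=\log\tau(\xi)+\log\tau^*(\eta)$.

\smallskip\noindent\textit{1. The variables.}
We have $R'(\xi)=(\xi-\eta)/f$ and $C=(t-\xi)(t-\eta)/g(t)$. Differentiating
$R(\xi)=0$ in $t$ gives
\begin{equation}
\xi_t=\frac{(t-\eta)\,g}{g(t)(\xi-\eta)},\qquad
\eta_t=\frac{(t-\xi)\,g^*}{g(t)(\eta-\xi)}.
\label{xit}
\end{equation}
Let $dR$ be the differential of $R$ at fixed $z$ and $t$. The residue of
$(dR)^2/R$ is $R'(\xi)\,d\xi^2$ at $z=\xi$. It is $(d\rho)^2/\rho$ at a pole of $R$
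with residue $\rho$. At infinity it vanishes, except for $g=1$, where it equals
$-(dx+dy)^2$. The residue theorem gives
\begin{equation}
(\xi-\eta)\Bigl(\frac{d\xi^2}{f}-\frac{d\eta^2}{f^*}\Bigr)=\Omega\,dx\,dy,
\label{metric}
\end{equation}
with $\Omega$ as in the table. The differentials $d\xi,d\eta$ are not null for
this metric, so $\xi_x\xi_y\eta_x\eta_y\ne0$. Comparing the two expressions of
its Laplacian, we get
\[
\Box:=f\partial_\xi^2+\tfrac12f'\partial_\xi
-f^*\partial_\eta^2-\tfrac12f^{*\prime}\partial_\eta
=\frac{4(\xi-\eta)}{\Omega}\,\partial_x\partial_y .
\]

\smallskip\noindent\textit{2. Equation (a).}
Multiply (\ref{L1}) by $\xi-t$ and (\ref{L2}) by $\eta-t$, and subtract. On the
left, the coefficient of $\Phi_\xi$ is $f'-2f/(\xi-\eta)$, as in
$\mu^{-1}\Box(\mu\Phi)$. The coefficient of $\Phi_\eta$ follows by symmetry. The
left side is therefore $\mu^{-1}(\Box\Psi-\Phi\,\Box\mu)$. On the right, use
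\[
\Box\log\tau(\xi)=(\xi-t)\Bigl(h'-\frac{g'h}{2g}\Bigr)+\frac h2 .
\]
We obtain
\[
\frac{\Box\Psi}{\Psi}+2\Box\sigma=\frac{\Box\mu}{\mu}
+\frac{(\xi-t)N(\xi)}{4g}-\frac{(\eta-t)N(\eta)}{4g^*}.
\]
The $\xi$ part of $\Box\mu/\mu$ is
$f''/4-f'^2/(16f)-f'/(\xi-\eta)+2f/(\xi-\eta)^2$. Since $f$ has degree at most
three, $2(f-f^*)-(\xi-\eta)(f'+f^{*\prime})=-f'''(\xi-\eta)^3/6$. Hence
\begin{equation}
\frac{4}{\Omega}\Bigl(\frac{\Psi_{xy}}{\Psi}+2\sigma_{xy}\Bigr)
=\frac{f'''}{12}+\frac{\varphi(\xi)-\varphi(\eta)}{\xi-\eta},\qquad
\varphi(z)=\frac{(z-t)N(z)}{4g(z)}-\frac{f'(z)^2}{16f(z)}.
\label{m}
\end{equation}

We must show that the right side is independent of $t$ at fixed $x,y$. At $z=\xi$
and $z=\eta$ we have $(z-t)/g(z)=-C/L(z)$. At these two points, therefore,
\[
-16\varphi(z)=C\,\frac{4N(z)-g'(z)^2}{L(z)}+\frac{g(t)}{z-t}
+\Bigl(\frac{g(z)-g(t)}{z-t}+2g'(z)\Bigr).
\]
The last term is affine in $z$, with a constant slope. The divided difference of
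$g(t)/(z-t)$ is $-1/C$. The first term is a combination of $1$, $z$ and
$1/(z-z_0)$, where $z_0$ is the zero of $L$, and its coefficients are independent
of $t$. By (\ref{R}), the divided difference of $1/(z-z_0)$ is
\[
-\frac{1}{(z_0-\xi)(z_0-\eta)}=-\frac1{Cg(z_0)}.
\]
None of these quantities depends on $t$, which proves (a).

\smallskip\noindent\textit{3. Equation (b).}
By (\ref{xit}),
\[
\chi=\frac{(t-\eta)h-(t-\xi)h^*}{g(t)(\xi-\eta)},\qquad
\chi_\xi=\frac{(\eta-t)D(\eta)}{g(t)(\xi-\eta)^2},\qquad
\chi_\eta=\frac{(t-\xi)D(\xi)}{g(t)(\xi-\eta)^2}.
\]
Complete $\Phi=\Phi_1$ to a basis satisfying (\ref{wronsk}), and put
$\rho=\Phi_2/\Phi_1$. Let $\partial_\alpha=\sqrt f\,\partial_\xi$ and
$\partial_\beta=\sqrt{f^*}\,\partial_\eta$. Then (\ref{wronsk}) becomes
\[
\Psi^2\rho_\alpha=-g(t)\chi_\beta,\qquad \Psi^2\rho_\beta=-g(t)\chi_\alpha .
\]
Hence $(\Psi^{-2}\chi_\alpha)_\alpha-(\Psi^{-2}\chi_\beta)_\beta=0$. This is
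${\rm div}(\Psi^{-2}\,{\rm grad}\,\chi)=0$ for the metric (\ref{metric}), that is,
equation (b). Lemma \ref{lemM} concludes the proof.
\end{proof}

\noindent\textit{Remark.}
Once $h^*$ is fixed, $\sigma$ is a function of $\xi$ plus a given function of
$(x,y,t)$, which is the form that \cite{CG} requires of both fields. Eliminating
$\partial^*\Phi$ between (\ref{L0}) and (\ref{L1}) leaves a linear second order ODE
in $\xi$. The only nonlinear equation to be solved is thus (\ref{SD}).

\smallskip\noindent\textit{Remark.}
An elementary check is provided by $g=1$, $F=-4p^3$, $\tau=\xi-a$ and
$\tau^*=\eta-b$. Then $\Phi=(\xi-\eta)/(\tau\tau^*)$ solves
(\ref{L0})--(\ref{L2}), and $\Psi$ is proportional to $\sqrt{x-y}/(\tau\tau^*)$.

\section{Reductions with a single reduced variable}
\label{secOne}

We now follow the notation of \cite{CG}, where $u=U(\xi)+d_u$ and
$v=V(\xi)+\int d_v\,dt$. Four reduced systems are obtained there, and only one of
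them leads to $\PVI$. Rescaling $u$ and $\xi$ sets $\nu$ and the constant $k$ of
\cite{CG} equal to one. This system then reads
\begin{equation}
\begin{gathered}
U'''+2U'V''+f_1U''+f_5V'+f_6=0,\qquad
V'''-2U'U''+f_1V''+f_1'V'+g_6=0,\\
f_1=\coth\xi,\quad f_5=2K_5f_1',\quad f_6=(2K_6-K_5f_1)f_1',\quad
g_6=2(K_7+K_5^2f_1)f_1' .
\end{gathered}
\label{UV}
\end{equation}
It has two first integrals $K_2$ and $K_4$. The shift $V'\to V'-2K_7$ removes
$K_7$ and replaces $K_6$ by $K_6-2K_5K_7$. The identification of (\ref{UV}) with
${\rm C_{VI}}(d_1,d_2,d_3,d_4)$ in \cite{CG} is made after this shift, so that
\begin{equation}
d_3=2(K_6-2K_5K_7).
\label{d3}
\end{equation}
With $\varpi=\xi_x\xi_y\xi_t\ne0$, the conditions for (\ref{UV}) to be a reduction
of (\ref{KR}) are
\begin{equation}
(\xi_x\xi_y)_t=0,\qquad \xi_{xy}=f_1\xi_x\xi_y,
\label{detxi}
\end{equation}
and
\begin{equation}
\begin{gathered}
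d_{u,x}\xi_y+d_{u,y}\xi_x=0,\qquad
d_{u,x}\xi_{yt}+d_{u,y}\xi_{xt}=\varpi f_5,\qquad
d_{v,x}\xi_y+d_{v,y}\xi_x=-\varpi f_1',\\
d_{v,xy}-(d_{u,x}d_{u,y})_t=\varpi g_6,\qquad
d_{u,xyt}+d_{u,x}d_{v,y}+d_{u,y}d_{v,x}=\varpi f_6 .
\end{gathered}
\label{detd}
\end{equation}

\begin{proposition}
\label{propOne}
The solutions of (\ref{detxi}) with $\varpi\ne0$ are
$\xi=\log\coth\frac12(\alpha-\beta)$, where $\alpha(x,t)$ and $\beta(y,t)$ solve
the same equation
\[
2a_t=c_+(t)e^{2a}+c_0(t)+c_-(t)e^{-2a},
\]
with $\alpha_x\beta_y\ne0$ and $(c_+,c_-)\ne(0,0)$. If $c_+c_-\ne0$, normalize
$c_+=c_-$ by a common shift of $\alpha$ and $\beta$. Then (\ref{detd}) has a
solution if and only if
\[
K_6=2K_5K_7\qquad\hbox{and}\qquad c_+c_-c_0\,K_5(K_5^2+1)=0 .
\]
In particular, $d_3=0$ in every such reduction.
\end{proposition}

\begin{proof}
Put $s=\log\coth(\xi/2)$, so that $f_1=\cosh s$ and $d\xi=-ds/\sinh s$. The second
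equation (\ref{detxi}) is $s_{xy}=0$, whence $s=\alpha(x,t)-\beta(y,t)$. With
$X=e^{2\alpha}$ and $Y=e^{2\beta}$, we have $\xi_x\xi_y=-X_xY_y/(X-Y)^2$. Write
$X_t=P(X,t)$ and $Y_t=Q(Y,t)$. The first equation (\ref{detxi}) becomes
\[
(X-Y)(P_X+Q_Y)=2(P-Q).
\]
Applying $\partial_X\partial_Y$ gives $P_{XX}=Q_{YY}$, so $P$ and $Q$ are
polynomials of degree at most two. Setting $X=Y$ shows that they coincide.
Conversely, any such polynomial satisfies the identity. This proves the first
assertion.

Put $r=\alpha+\beta$, $\omega=\alpha_x\beta_y$, $\Gamma=c_+e^r-c_-e^{-r}$ and
$j=\Gamma/\Gamma_r$. Thus $j=\tanh r$ if $c_+c_-\ne0$, and $j=\pm1$ otherwise. We
have
\[
\xi_t=-\Gamma,\quad r_t=\Gamma_r\cosh s+c_0,\quad
\omega_t=2\omega\Gamma\cosh s,\quad \varpi f_1'=-\omega\Gamma,\quad j_r=1-j^2 .
\]
For functions $a,b$ of $(r,s,t)$,
\[
a_xb_y+a_yb_x=2\omega(a_rb_r-a_sb_s),\qquad a_{xy}=\omega(a_{rr}-a_{ss}).
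\]
The first three equations (\ref{detd}) become
\[
d_{u,s}=0,\qquad d_{u,r}=K_5j,\qquad d_v=\tfrac12\Gamma\cosh s+\phi(r,t).
\]
The last two become
\[
\phi_{rr}=2K_5^2c_0\,j(1-j^2)-2K_7\Gamma,\qquad
K_5j\,(\phi_r-c_0+c_0j^2)+K_6\Gamma=0 .
\]
The first of these gives $\phi_r=K_5^2c_0j^2-2K_7\Gamma_r+c_1(t)$, with $c_1$
arbitrary. The second is then
\[
K_5(K_5^2+1)c_0\,j^3+K_5(c_1-c_0)\,j+(K_6-2K_5K_7)\,\Gamma=0 .
\]
If $j=\tanh r$, the functions $j^3,j,\Gamma$ of $r$ are linearly independent. If
$j=\pm1$, only $j$ and $\Gamma$ are, and the first term is absorbed by $c_1$. The
stated conditions follow.
\end{proof}

\noindent\textit{Remark.}
The relation $K_6=2K_5K_7$ already appears in \cite{CG}, where it is said to leave
the parameters of ${\rm C_{VI}}$ arbitrary. By (\ref{d3}), it does not: only the
three constants $K_2,K_4,K_5$ remain. On the other hand, the second constraint
$K_5^2=-1$ of \cite{CG} can be dropped when $c_+c_-c_0=0$, so these three
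constants are indeed free.

\section{Reductions of higher order}
\label{secGarnier}

The three-parameter case extends to Garnier systems in any number of variables,
with both fields given by isomonodromic data. The motion of the poles and the
normalization of the tau function are those used by Korotkin and Nicolai
\cite{KN} for the Ernst equation. What we add is the dependence on $t$.

Let $b_1,\dots,b_n$ be distinct constants, and put
\[
\gamma=\sqrt{\frac{t-x}{t-y}},\qquad \dot\gamma=\partial_t\gamma,\qquad
\gamma_\pm=\pm\gamma,\qquad \gamma_j=\sqrt{\frac{b_j-x}{b_j-y}}.
\]
Let $A_i$, for $i\in\{+,-,1,\dots,n\}$, be traceless $2\times2$ matrices with zero
sum which solve the Schlesinger system
\[
dA_i=[\Omega_i,A_i],\qquad \Omega_i=\sum_{j\ne i}A_j\,d\log(\gamma_i-\gamma_j).
\]
In this section, brackets are commutators. We use two standard facts \cite{JMU}.
First, the form
\[
d\log\tau=\sum_{i<j}\tr(A_iA_j)\,d\log(\gamma_i-\gamma_j)
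\]
is closed. Second, $d-\Omega_i$ is flat, so each eigenvector of $A_i$ at one point
extends to an eigenvector $\hat f_i$ with $d\hat f_i=\Omega_i\hat f_i$.

\begin{theorem}
\label{garnier}
Assume that $A_\pm\hat f_\pm=\theta\hat f_\pm$ with the same $\theta$, and that
$\det(\hat f_+,\hat f_-)\ne0$. Then
\[
\Psi=\sqrt{\frac{x-y}{(t-x)(t-y)}}\;\dot\gamma^{\,2\theta}\det(\hat f_+,\hat f_-),
\qquad \sigma=\log\tau+2\theta^2\log\dot\gamma
\]
define, through (\ref{fields}), a solution of (\ref{KR}).
\end{theorem}

This Schlesinger system corresponds to the Garnier system in $n-1$ variables, and
$n+1$ of its $n+2$ exponents are arbitrary.

\begin{proof}
Put $\delta=2(x-y)$, $P=-\sum A_i/\gamma_i$, $Q=\sum\gamma_iA_i$ and
$f_\pm=\dot\gamma^{\,\theta}\hat f_\pm$. Let
$\nabla=\partial_y+\delta^{-1}\sum\gamma_i^2A_i$, acting on matrices by commutator.
From $\delta\,\partial_x\gamma_i=\gamma_i-\gamma_i^{-1}$ and
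$\delta\,\partial_y\gamma_i=\gamma_i-\gamma_i^3$ we get
\[
\delta\,\partial_x\log\dot\gamma=1+\gamma^{-2},\qquad
\delta\,\partial_y\log\dot\gamma=1-3\gamma^2,
\]
and then
\[
\delta\,\partial_xf_\pm=\mp\gamma^{-1}Pf_\pm,\quad
\delta\,\nabla f_\pm=\mp\gamma Qf_\pm,\quad
\delta\,\nabla A_i=-\gamma_i[Q,A_i],\quad
\delta\,\nabla P=-P-Q .
\]
Modulo functions of $(x,y)$ alone, the definition of $\tau$ gives
\[
\sigma_x\equiv\frac{\tr P^2}{2\delta},\qquad
\sigma_y\equiv-\frac{\tr Q^2}{2\delta},\qquad
\sigma_{xy}\equiv-\frac{\tr PQ}{\delta^2}.
\]

Let $\langle M\rangle=\det(f_+,Mf_-)/\det(f_+,f_-)$. Then
\[
\delta\,w_x=\gamma^{-2}+2\gamma^{-1}\langle P\rangle,\qquad
\delta\,w_y=-\gamma^2+2\gamma\langle Q\rangle .
\]
Since $PQ+QP$ is the scalar matrix $\tr PQ$,
\[
\delta\,\partial_y\langle P\rangle=-\langle P\rangle-\langle Q\rangle
+\gamma\tr PQ-2\gamma\langle P\rangle\langle Q\rangle .
\]
It follows that $w_{xy}+w_xw_y=(1+2\tr PQ)/\delta^2$, which proves
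(\ref{ab})(a).

Put $S=A_+-A_-$ and $T=A_++A_-$. The Schlesinger system gives
$\tr PP_t=\dot\gamma\gamma^{-2}\tr PS$ and $Q_t=\dot\gamma S$. Therefore
\begin{gather*}
\chi_x=\frac{\dot\gamma}{\delta\gamma^2}\tr PS,\qquad
\chi_y=-\frac{\dot\gamma}{\delta}\tr QS,\\
\chi_{xy}=-\frac{\dot\gamma}{\delta^2}
\bigl(\tr PS+\gamma^{-2}\tr QS+\gamma^{-1}\tr([P,Q]T)\bigr).
\end{gather*}
Equation (\ref{ab})(b), that is $\chi_{xy}=w_x\chi_y+w_y\chi_x$, thus amounts to
\[
\tr([P,Q]T)=2\langle P\rangle\tr QS-2\langle Q\rangle\tr PS .
\]
In the basis $(f_+,f_-)$ we have $\langle P\rangle=-P_{11}$,
$\langle Q\rangle=-Q_{11}$ and
\[
A_+=\begin{pmatrix}\theta&a\\0&-\theta\end{pmatrix},\qquad
A_-=\begin{pmatrix}-\theta&0\\b&\theta\end{pmatrix}.
\]
Both sides are then equal to
$2a(P_{21}Q_{11}-P_{11}Q_{21})+2b(P_{11}Q_{12}-P_{12}Q_{11})$.
\end{proof}

\section{Conclusion}

The system (\ref{KR}) has noncharacteristic reductions to each of the six
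Painlev\'e equations, with no constraint on the parameters, and each of them
superposes two independent solutions. For $\PVI$, the reductions of \cite{CG},
which prescribe both fields, reach three parameters. Prescribing only one field
gives all four.

We do not claim that Theorem \ref{main} exhausts the reductions of one field. Two
other questions remain open. Can the generic $\PVI$ be reached with the
gradients of both fields algebraic in a single solution and its derivative? Can
the last exponent in Theorem \ref{garnier} be freed, as Theorem \ref{main} does
for $\PVI$?

\appendix
\section{The Painlev\'e equations in the form (\ref{SD})}
\label{app}

Put $p=h'$ and $q=h-\xi h'$. For each Painlev\'e equation, the Hamiltonian,
multiplied by $g$ and corrected by elementary terms, satisfies (\ref{SD}) with the
following data \cite{JM,Okamoto}. The constants $b_j$ are arbitrary and
parametrize the equation. The third equation is taken in Okamoto's form
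${\rm III}'$.
\[
\begin{array}{l|l|l}
&g&F\\ \hline
{\rm VI}&z(z-1)&p^{-1}\bigl[\prod_{j=1}^4(p+b_j^2)-(p^2+2pq+b_1b_2b_3b_4)^2\bigr]\\
{\rm V}&z&\bigl(q+2p^2+(b_1+b_2+b_3)p\bigr)^2-4p(p+b_1)(p+b_2)(p+b_3)\\
{\rm III}&z&(4p^2-1)q-b_1b_2p+\frac14(b_1^2+b_2^2)\\
{\rm IV}&1&4q^2-4p(p+2b_1)(p+2b_2)\\
{\rm II}&1&-4p^3+2pq+\frac14b_1^2\\
{\rm I}&1&-4p^3+2q
\end{array}
\]
In each line, $F$ is a cubic polynomial with leading part $-4p^3g(-q/p)$, as
required in Section \ref{secRed}.

\end{document}
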